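# Pimsner's exact sequences in graded KK-theory beyond nuclear coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson, Sierakowski, Sims and Taylor proved Pimsner's exact sequences in graded $KK$-theory for nondegenerate correspondences over nuclear $C^*$-algebras. We prove both sequences for arbitrary correspondences over exact algebras, and more generally under a local splitting condition, provided that either the covariance ideal or the test algebra is nuclear. We also show that neither remaining hypothesis can be dropped. In particular, both sequences can fail for an injective unital endomorphism of an exact $C^*$-algebra. This answers negatively a lifting question recorded by Skalski and Zacharias.

## 1. Results

Let $A$ and $B$ be separable $\mathbb Z_2$-graded $C^*$-algebras. Let $X$ be a countably generated graded $A$–$A$-correspondence. Its left action $\varphi$ need not be injective, nondegenerate or by compact operators. Fix a graded ideal $I\subseteq\varphi^{-1}(\mathcal K(X))$. Write $\mathcal O=\mathcal O_{X,I}$ for the relative Cuntz–Pimsner algebra and $i:A\to\mathcal O$ for the canonical map, and put
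$$y=[\iota_I]-[{}_IX]\in KK(I,A),$$
where $\iota_I$ is the inclusion. Pimsner's six-term sequences are
$$\cdots\to KK_*(B,I)\xrightarrow{\otimes y}KK_*(B,A)\xrightarrow{i_*}KK_*(B,\mathcal O)\to KK_{*+1}(B,I)\to\cdots\tag{Co}$$
$$\cdots\to KK_*(\mathcal O,B)\xrightarrow{i^*}KK_*(A,B)\xrightarrow{y\otimes}KK_*(I,B)\to KK_{*+1}(\mathcal O,B)\to\cdots\tag{Contra}$$
We say that a sequence *holds* if the unlabelled maps can be chosen to make it exact.

### Previous results

Pimsner [Pi] introduced these sequences for injective $\varphi$. His argument gives both sequences whenever the Toeplitz extension is semisplit. For trivially graded algebras, Katsura [Ka, Theorem 8.6] proved the $K$-theory sequence for arbitrary $A$, with $I$ equal to $J_X=\varphi^{-1}(\mathcal K(X))\cap(\ker\varphi)^\perp$. Khoshkam and Skandalis [KS] treated endomorphisms.

Skalski and Zacharias [SZ, §2] proved semisplitness when the core admits a conditional expectation onto $A$. They noted that, for faithful correspondences over unital algebras, it did not seem to be known whether a completely positive lifting always exists.

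In the graded setting, Kumjian, Pask and Sims [KPS] treated injective left actions by compact operators. The most general graded result that I know is [PSST, Theorem 2.3]: **both sequences hold if $A$ is nuclear and $X$ is nondegenerate.**

### New results

Write $\otimes$ for the minimal tensor product. An ideal $J\subseteq E$, or the corresponding extension, is *locally split* if
$$0\to J\otimes D\to E\otimes D\to (E/J)\otimes D\to0$$
is exact for every $C^*$-algebra $D$. Consider the condition

> **(L)** The ideals $I$ and $N:=\ker i$ of $A$ are locally split.

Condition (L) is automatic in each of the following cases.

* $A$ is exact, or just locally reflexive; see (T2) below.
* $\varphi|_I$ is injective and $A/I$ is nuclear. Here $I\subseteq J_X$, so $N=0$ by [Ka, Proposition 4.11], and the Choi–Effros theorem applies to $A\to A/I$.
* In particular, $\varphi$ is injective and $I=A$, with $A$ arbitrary.

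**Theorem A.**

1. *If $B$ is nuclear, then* (Co) *holds.*
2. *If* (L) *holds and $B$ is nuclear, then* (Contra) *holds.*
3. *If* (L) *holds and $I$ is nuclear, then the Toeplitz extension is semisplit, and both sequences hold for every $B$.*

*In (1) and (2) it suffices that $B$ is $KK$-equivalent to a nuclear algebra.*

Part (3) contains the theorem of [PSST]. Taking $B=\mathbb C$ in (1) and (2) gives the graded $K$-theory sequence for every $A$, and the graded $K$-homology sequence in all the cases listed above. Part (1) follows rather formally from known results. The new content lies in (2), (3) and the next two theorems, in which all gradings are trivial.

**Theorem B.** *Nuclearity in Theorem A cannot be weakened to exactness.*

1. *There are separable exact algebras $A$ and $B$, with $A$ unital, and an injective unital endomorphism $\alpha$ of $A$ with the following property. For $X={}_\alpha A$ and $I=A$, the sequence* (Co) *is not exact at $KK(B,A)$, and* (Contra) *is not exact at $KK(A,B)$. In particular, the Toeplitz extension is not semisplit.*
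2. *There are a separable, exact, $KK$-contractible algebra $A$ and a correspondence $X$ with injective left action by compact operators such that $\mathcal O_X$ is not $KK$-contractible.*

Part (1) answers the question in [SZ].

**Theorem C.** *Condition* (L) *cannot be omitted. There are a separable $A$ and a correspondence $X$ such that $I=J_X$ is nuclear and* (Contra) *fails for $B=\mathbb C$.*

Several ideas used below come from elsewhere. Moving nuclearity between the two variables goes back to Skandalis's $KK_{\rm nuc}$ [Sk2]. So does combining Kazhdan projections with the Akemann–Ostrand property. Central extensions with property (T) appear as lifting obstructions in [ISW]. Section 7 adapts constructions from [Wa, Sk3, Oz].

## 2. Tools

We abbreviate "completely positive contractive" to ccp. An extension is *semisplit* if it has a ccp section. By averaging, a ccp lift of a graded map can be chosen graded.

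An ideal $J\subseteq E$ is locally split exactly when the following *slice criterion* holds for all $D$: if $x\in E\otimes D$ and $(\mathrm{id}\otimes\omega)(x)\in J$ for every $\omega\in D^*$, then $x\in J\otimes D$.

Put $SD=C_0((0,1),D)$, $CD=C_0((0,1],D)$ and $D[0,1]=C([0,1],D)$. A homomorphism $q:E\to Q$ has mapping cone
$$C_q=\{(x,f)\in E\oplus CQ:f(1)=q(x)\}.$$
If $q$ is surjective with kernel $J$, let $e:J\to C_q$ be $e(x)=(x,0)$.

**(T1)** Semisplit extensions of separable graded algebras give six-term sequences in both variables of $KK$, and for them $e$ is a $KK$-equivalence. Mapping cones give Puppe exact sequences, also equivariantly [Sk1, CS, MN].

For any surjection $q$, the mapping cylinder is a semisplit extension of $Q$ by $C_q$ and is homotopy equivalent to $E$. So $q$ has a six-term sequence for $KK_*(B,\cdot)$, or for $KK_*(\cdot,B)$, as soon as that functor makes $e$ invertible.

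**(T2)** A locally split extension of separable algebras with nuclear ideal is semisplit (Effros–Haagerup [EH]). Ideals in locally reflexive algebras are locally split, and exact algebras are locally reflexive (Effros–Haagerup and Kirchberg; see [BO, Chapter 9]).

**(T3)** Among ccp maps from a separable algebra to a quotient algebra, those with a ccp lift form a point-norm closed set (Arveson). If the domain is nuclear, all of them lift (Choi–Effros). See [BO, Appendix C].

**(T4)** Let $\hat S$ be $C_0(\mathbb R)$ graded by reflection. For separable graded algebras there is a natural isomorphism
$$KK(E,D)\cong KK^{\mathbb Z_2}(\hat S\,\hat\otimes\,E,D).$$
On the right, the gradings are regarded as group actions on trivially graded algebras [Ha, Me].

**(T5)** Put $\mathfrak AD=C_b([1,\infty),D)/C_0([1,\infty),D)$. An *asymptotic morphism* is an equivariant homomorphism $E\to\mathfrak AD$. It is called *cp* if it has a ccp lift. Homotopies are such morphisms into $D[0,1]$. Let $\Sigma E=SE\otimes\mathcal K(\ell^2(\mathbb Z_2\times\mathbb N))$.

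For separable algebras, $KK^{\mathbb Z_2}(E,D)$ is naturally the set of cp homotopy classes of cp asymptotic morphisms from $\Sigma E$ to $\Sigma D$ [Th]. Omitting "cp" gives equivariant $E$-theory, which is half-exact for all extensions [GHT].

## 3. Reduction to the Toeplitz extension

Regard $X$ as a correspondence over the unitization $A^+$, with unital left action, and keep the ideal $I$. By the universal property, this replaces $\mathcal O$ by $\mathcal O^+$. It changes neither $N$ nor (L). In $KK$, it replaces $i$ by $i\oplus\mathrm{id}_{\mathbb C}$ and $y$ by $(y,0)$. Thus, in proving Theorem A, **we may assume that $A$ and $\varphi$ are unital**.

Write $X^n=X^{\otimes n}$ and $\mathcal F=\bigoplus_{n\ge0}X^n$. Let $P_0\in\mathcal K(\mathcal F)$ be the projection onto $X^0=A$. The Toeplitz algebra $\mathcal T\subseteq\mathcal L(\mathcal F)$ is generated by $A$ and the creation operators $T_\xi$, and it is universal for representations of $X$. With $\mathcal J=\mathcal K(\mathcal FI)$, the Toeplitz extension is [MS, Theorem 2.19]
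$$0\to\mathcal J\xrightarrow{j}\mathcal T\to\mathcal O\to0.\tag{1}$$
Let $\mu\in KK(\mathcal J,I)$ be the invertible class of the Morita equivalence $\mathcal FI$.

The next lemma is Pimsner's argument, as in [Pi, KPS, PSST]. We include it to make clear that nuclearity is not used.

**Lemma 1.** *The inclusion $i_A:A\to\mathcal T$ has a $KK$-inverse $\beta$, and $j^*\beta=\mu\otimes y$.*

*Proof.* Two graded representations $\pi,\pi'$ on a countably generated Hilbert module, with compact difference, define a Kasparov class $[\pi,\pi']$. This class is homotopy invariant and additive. It equals $[\pi]-[\pi']$ if both representations are by compact operators.

Let $\pi_0$ be the Fock representation. Let $\pi_1$ be $\pi_0\otimes1$ on $\mathcal F\otimes_AX=(1-P_0)\mathcal F$, extended by zero. Then $\pi_1(a)=a(1-P_0)$ and $\pi_1(T_\xi)=T_\xi(1-P_0)$. So $\beta=[\pi_0,\pi_1]$ is defined, and $i_A^*\beta=1_A$.

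The class $(i_A)_*\beta$ is $[\pi_0\otimes1,\pi_1\otimes1]$ on $\mathcal F\otimes_A\mathcal T$. Let $\tau$ be left multiplication on the summand $A\otimes_A\mathcal T=\mathcal T$, extended by zero. For $0\le\theta\le\pi/2$ put
$$t_\theta(\xi)=\cos\theta\,(T_\xi P_0\otimes1)+\sin\theta\,\tau(T_\xi)+\pi_1(T_\xi)\otimes1.$$
The three terms have ranges in degree $1$, degree $0$ and degrees $\ge2$, respectively. Hence $t_\theta$ and $a\mapsto a\otimes1$ form a representation of $X$.

This gives a point-norm continuous path of graded representations of $\mathcal T$ from $\pi_0\otimes1$ to $\tau+\pi_1\otimes1$. Each differs compactly from $\pi_1\otimes1$, because $P_0\otimes1$ is compact. Thus $(i_A)_*\beta=[\tau]=1_{\mathcal T}$.

Since $\varphi(I)\subseteq\mathcal K(X)$, both $\pi_0$ and $\pi_1$ map $\mathcal J$ into the compact operators. The essential submodules of these restrictions are $\mathcal FI\otimes_IA$ and $\mathcal FI\otimes_IX$. Hence $j^*\beta=\mu\otimes[\iota_I]-\mu\otimes[{}_IX]$. ∎

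Consequently, a six-term sequence for (1) gives the corresponding sequence (Co) or (Contra).

## 4. Local splitting of the Toeplitz extension

**Proposition 2.** *If* (L) *holds, then* (1) *is locally split.*

*Proof.* Fix $D$, and let $\mathcal N=\ker(\mathcal T\otimes D\to\mathcal O\otimes D)$. We must show that $\mathcal N\subseteq\mathcal J\otimes D$. We suppress "$\otimes\,\mathrm{id}_D$" from the notation.

Let $\psi_k:\mathcal K(X^k)\to\mathcal T$ be given by $\psi_k(\Theta_{\xi,\eta})=T_\xi T_\eta^*$. Thus $\psi_k(b)$ acts as $b\otimes1$ on $X^l$ for $l\geq k$, and as zero for $l<k$. The gauge-fixed algebra of $\mathcal T\otimes D$ is the closed union of the increasing $C^*$-subalgebras
$$\mathcal B_n=\sum_{k=0}^n\psi_k(\mathcal K(X^k)\otimes D).$$
Both $\mathcal N$ and $\mathcal J\otimes D$ are gauge invariant, and averaging is faithful on their quotient. An ideal in the closed union of the $\mathcal B_n$ is the closed union of its intersections with them. It therefore suffices to prove that $\mathcal N\cap\mathcal B_n\subseteq\mathcal J\otimes D$.

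For $b\in\mathcal K(X^k)\otimes D$ and $\xi,\eta\in X^k$, let $b_{\xi,\eta}\in A\otimes D$ be the image of $b$ under the completely bounded map $\langle\xi,\,\cdot\,\eta\rangle$. For every ideal $L\subseteq A$,
$$b_{\xi,\eta}\in L\otimes D\ \text{ for all }\xi,\eta\quad\Longrightarrow\quad b\in\mathcal K(X^kL)\otimes D.\tag{2}$$
Indeed, $\Theta_{\xi',\xi}\,b\,\Theta_{\eta,\eta'}$ is the image of $b_{\xi,\eta}$ under $a\mapsto\Theta_{\xi'a,\eta'}$, and $b$ is a limit of finite sums of such elements.

Now suppose that $x=\sum_{k=m}^n\psi_k(b_k)$ lies in $\mathcal N$. We prove that $x\in\mathcal J\otimes D$ by induction on $n-m$.

Suppose $m=n$. For $\xi,\eta\in X^n$, the element $(b_n)_{\xi,\eta}=T_\xi^*xT_\eta$ has all its slices in $A\cap\mathcal J=N$. By (L) and (2), $b_n\in\mathcal K(X^nN)\otimes D$. Since $T_\xi NT_\eta^*\subseteq\mathcal J$, we get $x\in\mathcal J\otimes D$.

Suppose $m<n$. Compression by $P_0$ is a ccp map $\mathcal T\to A$ that sends $\mathcal J$ into $I$. For $\xi,\eta\in X^m$, it sends $T_\xi^*xT_\eta$ to $(b_m)_{\xi,\eta}$. So this element has all its slices in $I$. By (L) and (2), $b_m\in\mathcal K(X^mI)\otimes D$.

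For $b\in\mathcal K(X^mI)$, the operator $b\otimes1_X$ is compact, because $\varphi(I)\subseteq\mathcal K(X)$. The difference $\psi_m(b)-\psi_{m+1}(b\otimes1_X)$ acts as $b$ on $X^m$ and as zero elsewhere, so it lies in $\mathcal J$. Modulo $\mathcal J\otimes D$, we can therefore absorb the first term of $x$ into the second. The induction hypothesis finishes the proof. ∎

## 5. Excision and the proof of Theorem A

**Proposition 3.** *Let $0\to J\to E\xrightarrow{q}Q\to0$ be an extension of separable graded algebras, and let $B$ be separable, graded and nuclear. Then $KK_*(B,\cdot)$ makes $e:J\to C_q$ invertible. If the extension is locally split, so does $KK_*(\cdot,B)$.*

*Proof.* Since $SB$ is also nuclear, it suffices to treat degree zero.

**Step 1: half-exactness suffices.** Let $Y=\{g\in E[0,1]:g(0)\in J\}$. The inclusion $c:J\to Y$ of the constant functions is a homotopy equivalence. There are extensions
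$$0\to J\xrightarrow{e}C_q\to CQ\to0,\qquad 0\to C_0([0,1),J)\to Y\xrightarrow{v}C_q\to0,$$
where $v(g)=(g(1),q\circ g)$ and $e=v\circ c$. If $q$ is locally split, so are both of these extensions, by the slice criterion applied coordinatewise and pointwise.

The algebras $CQ$ and $C_0([0,1),J)$ are contractible. So a homotopy functor of either variance that is half-exact on both extensions makes $e$ invertible: one extension gives injectivity and the other gives surjectivity.

**Step 2: removing the grading.** We have
$$\hat S\,\hat\otimes\,E\cong\{f\in C_0([0,\infty),E\rtimes\mathbb Z_2):f(0)\in E\}.$$
This functor preserves extensions and nuclearity. It commutes with $\otimes D$ for trivially graded $D$, so it also preserves locally split extensions.

By (T3), (T4) and (T5), $KK(B,\cdot)$ is naturally isomorphic to equivariant $E$-theory with first variable $\hat S\,\hat\otimes\,B$. It is therefore half-exact, which proves the first assertion.

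For the second assertion, by (T4), it remains to show that $H=KK^{\mathbb Z_2}(\cdot,B)$ is half-exact on every locally split equivariant extension $0\to J\to E\to Q\to0$.

**Step 3: reduction to a surjectivity statement.** Let
$$W=\{g\in CE:g(1)\in J\},\qquad p:W\to SQ,\quad p(g)=q\circ g.$$
The map $p$ is surjective with kernel $CJ$, and it is locally split by the slice criterion. We claim that
$$p^*:H(SQ)\to H(W)\quad\text{is surjective for every nuclear }B.\tag{3}$$
The algebra $W$ is the mapping cone of $J\to E$, so $H(W)\to H(SE)\to H(SJ)$ is exact. Since $p|_{SE}=Sq$, claim (3) makes $H(SQ)\to H(SE)\to H(SJ)$ exact. Replacing $B$ by $SB$ then gives the required half-exactness.

The functor $\Sigma$ preserves local splitting and commutes with the construction of $W$. Replace the extension by its image under $\Sigma$, and put $D=\Sigma B$, a nuclear algebra. By (T5), it suffices to show that every cp asymptotic morphism $(x_t)$ from $W$ to $D$ is cp homotopic to $w\circ p$ for some cp asymptotic morphism $w$.

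**Step 4: a deformation that kills $CJ$.** Choose a continuous, invariant approximate unit $(u_t)$ of positive contractions for $J$ that is quasicentral in $E$. Put
$$h_t(r,s)=s(1-ru_t)\in E^+\qquad(r,s\in[0,1]).$$
These elements asymptotically commute with $E$, uniformly in $r$ and $s$. So $f\otimes a\mapsto[f(h_t)a]$ defines an equivariant homomorphism
$$\Delta:CE\to\mathfrak A\big((CE)[0,1]\big).$$
Here $s$ is the cone variable and $r$ is the homotopy variable.

Let $\phi_0,\dots,\phi_n$ be the piecewise linear partition of unity on $[0,1]$ with $\phi_k(l/n)=\delta_{kl}$. The maps
$$\Delta^n_t(g)=\sum_{k=1}^n\phi_k(h_t)^{1/2}\,g(k/n)\,\phi_k(h_t)^{1/2}$$
are ccp. On $f\otimes a$ they agree asymptotically with $f_n(h_t)a$, where $f_n$ is the piecewise linear interpolant of $f$. Hence their classes converge to $\Delta$ in the point-norm topology.

If $g\in W$, then $\Delta_t^n(g)\in W[0,1]$. Indeed, at $s=1$ we have $\phi_k(h_t)\in J$ for $k<n$, and $g(1)\in J$. So $\Delta$ restricts to a homomorphism $W\to\mathfrak A(W[0,1])$. By (T3), this restriction has a ccp lift $(\Delta_t)$.

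At $r=0$ the map $\Delta$ is the identity. At $r=1$ it vanishes on $CJ$, because
$$\sup_s\|f(s(1-u_t))a\|\to0\qquad(a\in J,\ f(0)=0).$$

Take the lifts $x_t$ and $\Delta_t$ to be equivariant. The family $(x_t)$ is asymptotically multiplicative uniformly on compact sets, and $W$ is separable. So, for a sufficiently fast-growing continuous function $\rho$, the maps
$$(x_{\rho(t)}\otimes\mathrm{id}_{C[0,1]})\circ\Delta_t$$
form a cp homotopy. At $r=0$ we get a reparametrization of $x$, which is cp homotopic to $x$. At $r=1$ we get a cp asymptotic morphism $(x'_t)$ whose class vanishes on $CJ$. This class equals $w\circ p$ for an equivariant homomorphism $w:SQ\to\mathfrak AD$.

**Step 5: $w$ is cp.** The pullback
$$R=\{(b,f)\in C_b([1,\infty),D)\oplus SQ:[b]=w(f)\}$$
is a separable extension of $SQ$ by the nuclear ideal $D_0=C_0([1,\infty),D)$. The ccp map $\kappa:W\to R$ given by $\kappa(g)=((x_t'(g))_t,p(g))$ sends $CJ$ into $D_0$.

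Since $p$ is locally split, for every $C^*$-algebra $M$ the map $\kappa\otimes\mathrm{id}$ induces a contraction
$$SQ\otimes M=(W\otimes M)/(CJ\otimes M)\longrightarrow(R\otimes M)/(D_0\otimes M).$$
Checking on elementary tensors shows that it is inverse to the canonical surjection. Thus $R\to SQ$ is locally split. By (T2) it is semisplit, and the first component of a ccp section lifts $w$. This proves (3). ∎

**Proof of Theorem A.** Parts (1) and (2) follow from Propositions 2 and 3, (T1) and Lemma 1. Whether $e$ becomes invertible depends only on the $KK$-equivalence class of $B$, which gives the last sentence of the theorem.

If $I$ is nuclear, so is the Morita equivalent algebra $\mathcal J$. Under (L), Proposition 2 and (T2) then show that (1) is semisplit. Part (3) follows from (T1) and Lemma 1. ∎

## 6. Proof of Theorem B

From now on all gradings are trivial. We construct exact algebras $A_1\subseteq A_2\subseteq\cdots$ and a homological functor on $KK$ that is discontinuous at their union.

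### 6.1 The algebras

We need a countable group $G$ with property (T) and a central element $z$ of infinite order such that $\Gamma=G/\langle z\rangle$ is hyperbolic.

Let $\Lambda=Sp_4(\mathbb Z)$. Its preimage $\tilde\Lambda$ in the universal cover of $Sp_4(\mathbb R)$ is a central extension of $\Lambda$ by $\mathbb Z$ with property (T) [BHV, §1.7]. Since $\Lambda$ is finitely presented, [BeO, Corollary 1.2] gives a hyperbolic group $\Gamma$ and a surjection $\Gamma\to\Lambda$ whose kernel is a quotient of any prescribed non-elementary hyperbolic group. We may thus arrange that the kernel has property (T). The fibre product $G=\Gamma\times_\Lambda\tilde\Lambda$ is an extension of $\tilde\Lambda$ by this kernel, so it has property (T). It is also a central extension of $\Gamma$ by $\mathbb Z$.

The action of $\Gamma$ on $\partial\Gamma$ is amenable, and so is that of $G$, since $\langle z\rangle$ is amenable [BO, §§5.1, 5.3]. Hence
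$$\mathcal E=C(\partial\Gamma)\rtimes G=C(\partial\Gamma)\rtimes_rG$$
is nuclear. It contains $C_r^*(G)$, generated by unitaries $u_g$, and $u_z$ is central in $\mathcal E$.

For $k,n\geq1$ put
$$\chi_k=\exp(\sqrt{-1}/k),\qquad U_n=\{\exp(\sqrt{-1}\,t):1/(n+1)<t<2\}.$$
Then $\chi_k\in U_n$ exactly when $k\le n$. Let $J_n$ be the ideal of $\mathcal E$ generated by $\{f(u_z):f\in C_0(U_n)\}$, and set
$$A_n=C_r^*(G)+J_n,\qquad A_\infty=\overline{\textstyle\bigcup_nA_n}.$$
These are separable unital subalgebras of $\mathcal E$, so they are exact.

Let $H_k$ be the Hilbert space of functions $\xi:G\to\mathbb C$ with $\xi(z^{-1}h)=\chi_k\xi(h)$ and $|\xi|\in\ell^2(\Gamma)$. It carries commuting representations
$$(\lambda_k(g)\xi)(h)=\xi(g^{-1}h),\qquad(\rho_k(g)\xi)(h)=\xi(hg),$$
with $\lambda_k(z)=\chi_k$ and $\rho_k(z)=\bar\chi_k$. A unit vector supported on $\langle z\rangle$ is fixed by every $\lambda_k(g)\rho_k(g)$. Put $D_k=C^*(\rho_k(G))$.

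The representation $\lambda_k$ is induced from an amenable subgroup, so it defines a representation of $C_r^*(G)$. Let $k>n$. The ideal $J_n$ has an approximate unit of elements $f(u_z)$ with $f(\chi_k)=0$, so $\lambda_k$ kills $C^*_r(G)\cap J_n$. We extend $\lambda_k$ to $A_n$ by letting it vanish on $J_n$.

**Lemma 4.** *For $k>n$, the representation $\lambda_k\times\rho_k$ maps the kernel of $A_n\otimes_{\max}D_k\to A_n\otimes D_k$ into $\mathcal K(H_k)$.*

*Proof.* The algebra $C(\Gamma\cup\partial\Gamma)$ acts on $H_k$ by multiplication, covariantly for $\lambda_k$, and $c_0(\Gamma)$ acts by compact operators. For $f\in C(\Gamma\cup\partial\Gamma)$ and $g\in\Gamma$, we have $f(\,\cdot\,g)-f\in c_0(\Gamma)$ [BO, §5.3]. So $f$ commutes with $D_k$ modulo compact operators.

We obtain a homomorphism from $\mathcal E$ to the Calkin algebra of $H_k$ that commutes with the image of $D_k$. It sends $u_z$ to $\chi_k$, so it kills $J_n$ and agrees on $A_n$ with $\lambda_k$ modulo compact operators. Since $\mathcal E$ is nuclear, the product homomorphism is defined on $\mathcal E\otimes D_k$. This algebra contains $A_n\otimes D_k$, and the lemma follows. ∎

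### 6.2 The functor

For a separable $C^*$-algebra $R$, let $\Phi(R)$ be the closure of the image of
$$(\mathrm{id}\otimes\rho_k)_k:R\odot C^*(G)\longrightarrow\prod_k(R\otimes_{\max}D_k).$$
Let $\Psi(R)\subseteq\Phi(R)$ be the ideal of elements whose $k$th coordinate vanishes in $R\otimes D_k$ for every $k$. Put
$$F_*(R)=K_*(\Psi(R)),\qquad F=F_0.$$

**Lemma 5.** *The functors $F_*$ factor through $KK$ and take exact triangles to exact sequences. They are continuous for increasing unions of ideals.*

*Proof.* A ccp map induces contractions on maximal and minimal tensor products, and hence on $\Phi$ and $\Psi$. For an ideal $J\subseteq R$, both kinds of tensor product preserve the inclusion. So $\Phi(J)\subseteq\Phi(R)$ and $\Psi(J)=\Phi(J)\cap\Psi(R)$.

Suppose that $q:R\to R/J$ has a ccp section $\sigma$. Then $\Psi(\sigma)$ is a section of $\Psi(q)$. The map $\mathrm{id}-\Phi(\sigma q)$ takes values in $\Phi(J)$, as one sees on elementary tensors. Hence $\ker\Psi(q)=\Psi(J)$, and $\Psi$ is exact on semisplit extensions.

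For nuclear $M$, the map $\Phi(R)\otimes M\to\prod_k((R\otimes_{\max}D_k)\otimes M)$ is injective and identifies $\Phi(R)\otimes M$ with $\Phi(R\otimes M)$. Since $M$ is exact, it identifies $\Psi(R)\otimes M$ with $\Psi(R\otimes M)$. Thus $F_*$ is homotopy invariant, stable and split exact. By Higson's universal property [Hi], it factors through $KK$.

Exact triangles in $KK$ are those isomorphic to mapping cone triangles [MN]. Exactness on these follows from the semisplit mapping cylinder extension.

Finally, let $R$ be the closed union of increasing ideals $R_n$. Choose an approximate unit $(a_m)$ for $R$ inside $\bigcup R_n$. The ccp maps $x\mapsto a_mxa_m$ induce maps $\Psi(R)\to\bigcup\Psi(R_n)$ that converge pointwise to the identity. So $\bigcup\Psi(R_n)$ is dense in $\Psi(R)$, and continuity of $K$-theory applies. ∎

Since $G$ has property (T), $C^*(G)$ contains the Kazhdan projection. In every representation, this is the projection onto the invariant vectors. Let $P\in\Phi(C_r^*(G))$ be its image under $g\mapsto u_g\otimes g$.

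By Fell absorption, the tensor product of the regular representation with $\rho_k$ has no nonzero invariant vectors. So $P\in\Psi(C_r^*(G))$. We also write $P$ for its images in $\Psi(A_n)$.

**Lemma 6.** *The class $[P]\in F(A_n)$ is nonzero for every finite $n$, but $P=0$ in $\Psi(A_\infty)$.*

*Proof.* Take $k>n$. By Lemma 4, the $k$th coordinate gives a homomorphism $\Psi(A_n)\to\mathcal K(H_k)$. It sends $P$ to the projection onto the vectors fixed by all $\lambda_k(g)\rho_k(g)$. This projection is nonzero, so its class in $K_0(\mathcal K(H_k))=\mathbb Z$ is nonzero.

Now fix any $k$, and consider the coordinate $P_k\in A_k\otimes_{\max}D_k$. Invariance under $z$ gives $(u_z\otimes1)P_k=\chi_kP_k$. Choose $f\in C_0(U_k)$ with $f(\chi_k)=1$. Then
$$P_k=(f(u_z)\otimes1)P_k\in J_k\otimes_{\max}D_k.$$
Since $J_k$ is nuclear, this ideal maps injectively into $A_k\otimes D_k$, where $P_k$ vanishes. So $P_k=0$ in $A_k\otimes_{\max}D_k$, and hence in $A_\infty\otimes_{\max}D_k$. This holds for all $k$. ∎

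### 6.3 Proof of Theorem B(1)

Let $A=(\bigoplus_{n\ge1}A_n)^+$, with coordinate inclusions $\kappa_n:A_n\to A$. Let $\alpha$ be the injective unital endomorphism given by
$$\alpha(a_1,a_2,\dots)=(0,a_1,a_2,\dots).$$
Take $X={}_\alpha A$ and $I=A$, so that $y=1-[\alpha]$. The algebra $A$ is exact, and so is $\mathcal O$ [Ka, Theorem 7.1]. We claim that $w=F(\kappa_1)[P]$ satisfies
$$F(i)w=0,\qquad w\notin\operatorname{im}F(y).\tag{4}$$

The image of $1\in X$ is a unitary $v\in\mathcal O$ with $v^*i(a)v=i(\alpha(a))$. The homomorphisms
$$A_n\to\mathcal O,\qquad a\mapsto v^{n-1}i(\kappa_n(a))v^{1-n},$$
are therefore compatible with the inclusions. So $i\circ\kappa_1$ factors through $A_\infty$, and $F(i)w=0$ by Lemma 6.

By Lemma 5 and $\Psi(\mathbb C)=0$, we have $F(A)=\bigoplus_nF(A_n)$. Suppose that $w=(1-F(\alpha))(w_1,w_2,\dots)$. Then $w_1=[P]$, and $w_{n+1}$ is the image of $w_n$ for each $n$. By Lemma 6 every $w_n$ is nonzero, which is impossible in a direct sum. This proves (4).

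Let $B_1=C_i$, with projection $\pi:B_1\to A$. Then $i_*[\pi]=0$, and $w\in\operatorname{im}F(\pi)$ by Lemma 5. If (Co) were exact at $KK(B_1,A)$, then $[\pi]$ would factor through $y$. This would give $w\in\operatorname{im}F(y)$, contradicting (4).

Next, complete $y$ to an exact triangle containing $A\xrightarrow{y}A\xrightarrow{b}B_2$. We may take $B_2$ to be the suspension of the mapping torus $\{f\in A[0,1]:f(1)=\alpha(f(0))\}$. Then $y\otimes b=0$. If (Contra) were exact at $KK(A,B_2)$, then $b$ would factor through $i$, so $F(b)w=0$. Lemma 5 would again give $w\in\operatorname{im}F(y)$.

The algebras $B_1$ and $B_2$ are exact, being subalgebras of exact algebras. Both sequences fail for $B=B_1\oplus B_2$. By (T1) and Lemma 1, the Toeplitz extension is not semisplit. ∎

### 6.4 Proof of Theorem B(2)

For $1\le n\le\infty$, put
$$V_n=C_0((0,\infty),A_n),\qquad L_n=\{f\in V_n:f(t)\in A_m\text{ whenever }t\le m,\ m\in\mathbb N\}.$$
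Let $Z_n=\{g\in CV_n:g(1)\in L_n\}$ be the mapping cone of $L_n\subseteq V_n$. The $Z_n$ are exact and increasing, and $Z_\infty$ is the closed union of those with $n$ finite.

For finite $n$, right translations (with extension by zero) preserve $L_n$, and translation by $n$ maps $V_n$ into $L_n$. Thus $L_n\subseteq V_n$ is a homotopy equivalence, and $Z_n$ is $KK$-contractible.

The algebra $L_\infty$ is the closed union of the ideals $L^{(m)}$ of functions vanishing on $[m,\infty)$. We have $L^{(1)}=SA_1$ and $L^{(m)}\subseteq V_m$. By Bott periodicity, $[P]$ gives a class in $F_1(L^{(1)})$. By Lemma 6, it is nonzero in every $F_1(V_m)$ with $m$ finite, and hence in every $F_1(L^{(m)})$. By Lemma 5 it is nonzero in $F_1(L_\infty)$. However, it vanishes in $F_1(V_\infty)$. So $L_\infty\subseteq V_\infty$ is not a $KK$-equivalence, and $Z_\infty$ is not $KK$-contractible.

Let $A=\bigoplus_{n\ge1}Z_n$. This algebra is exact, and it is $KK$-contractible by countable additivity of $KK$ in the first variable. Let $X=\bigoplus_{n\ge2}Z_n\subseteq A$, with left action $(\varphi(a)\xi)_n=a_{n-1}\xi_n$. This action is injective and by compact operators. The formulas
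$$a\mapsto\sum_ne_{nn}\otimes a_n,\qquad\xi\mapsto\sum_{n\ge2}e_{n-1,n}\otimes\xi_n$$
define an injective covariant representation that generates $\mathcal K(\ell^2)\otimes Z_\infty$. Diagonal unitaries implement a gauge action. By the gauge-invariant uniqueness theorem [Ka, Theorem 6.4], $\mathcal O_X\cong\mathcal K(\ell^2)\otimes Z_\infty$. ∎

## 7. Proof of Theorem C

Write $K^*(\cdot)=KK_*(\cdot,\mathbb C)$.

**Lemma 7.** *There is a separable extension $0\to I_0\to Z\xrightarrow{q_0}Q\to0$ with $I_0$ nuclear, $I_0$ and $Q$ contractible, and $K^*(Z)\ne0$.*

*Proof.* Choose pairwise inequivalent irreducible unitary representations $\pi_k$ $(k\ge1)$ of $SL_3(\mathbb Z)$, of finite dimensions $d_k$, and put $\pi=\bigoplus\pi_k$. Inside $\prod M_{d_k}$ define
$$J=\bigoplus M_{d_k},\qquad R=C^*(\pi(SL_3(\mathbb Z)))+J,\qquad D=C^*(\bar\pi(SL_3(\mathbb Z))).$$
Let $q:R\to R/J$ be the quotient map. Let $P\in R\otimes D$ be the image of the Kazhdan projection under $\pi\otimes\bar\pi$.

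By Schur's lemma, the image of $P$ in $R\otimes M_{d_k}$ is a rank-one projection in $M_{d_k}\otimes M_{d_k}\subseteq J\otimes M_{d_k}$. Since $(R/J)\otimes D$ embeds in $\prod_k((R/J)\otimes M_{d_k})$, we get $(q\otimes\mathrm{id})(P)=0$. Hence $(P,0)$ is a projection in $C_{q\otimes\mathrm{id}}=C_q\otimes D$.

Pairing $(P,0)$ with $x\in K^0(C_q)$ gives an element of $K_0(D)$. Its image in $K_0(M_{d_k})=\mathbb Z$ is the $k$th coordinate of $e^*x\in K^0(J)=\prod_k\mathbb Z$. Since $K_0(D)$ is countable, $e^*$ is not surjective.

Therefore the mapping cone $Z=C_e$ has $K^*(Z)\ne0$. It contains the nuclear contractible ideal $I_0=CJ$. The quotient is $S(C_q/J)=SC(R/J)$, which is contractible. ∎

Let $M=Z\oplus c_0(\mathbb N,Q)$. Define an injective homomorphism from $Z$ to the multiplier algebra of $M$ by
$$\varphi_0(a)=(a;\,q_0(a),q_0(a),\dots).$$
Then $\varphi_0^{-1}(M)=I_0$. Also $M':=\varphi_0(Z)+M=Z\oplus c(\mathbb N,Q)$, where $c$ denotes convergent sequences, is a split extension of $Q$ by $M$.

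Put $A=Z\oplus M$ and $X=M$. The right action is through the second summand, and the left action is $\varphi(a,m)=\varphi_0(a)$. Then $J_X=I_0\oplus0$ is nuclear and contractible. Apply the gauge-invariant uniqueness theorem to the covariant representation $(a,m)\mapsto\operatorname{diag}(\varphi_0(a),m)$, $\xi\mapsto\xi e_{12}$. It gives
$$\mathcal O_X\cong\begin{pmatrix}M'&M\\M&M\end{pmatrix}.$$

This is a split extension of the contractible algebra $Q$ by $M_2(M)$, so $i|_M$ is a $KK$-equivalence. Thus the second component of
$$i^*:K^*(\mathcal O_X)\to K^*(Z)\oplus K^*(M)$$
is bijective. Since $K^*(Z)\ne0$, the map $i^*$ is not surjective. But $K^*(J_X)=0$, so (Contra) is not exact at $K^*(A)$. ∎

## References

* [BeO] I. Belegradek, D. Osin, *Rips construction and Kazhdan property (T)*, Groups Geom. Dyn. 2 (2008).
* [BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge Univ. Press, 2008.
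* [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
* [CS] J. Cuntz, G. Skandalis, *Mapping cones and exact sequences in KK-theory*, J. Operator Theory 15 (1986).
* [EH] E. Effros, U. Haagerup, *Lifting problems and local reflexivity for C\*-algebras*, Duke Math. J. 52 (1985).
* [GHT] E. Guentner, N. Higson, J. Trout, *Equivariant E-theory for C\*-algebras*, Mem. AMS 148 (2000).
* [Ha] U. Haag, *On Z/2Z-graded KK-theory and its relation with the graded Ext-functor*, J. Operator Theory 42 (1999).
* [Hi] N. Higson, *A characterization of KK-theory*, Pacific J. Math. 126 (1987).
* [ISW] A. Ioana, P. Spaas, M. Wiersma, *Cohomological obstructions to lifting properties for full C\*-algebras of property (T) groups*, Geom. Funct. Anal. 30 (2020).
* [Ka] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004).
* [KPS] A. Kumjian, D. Pask, A. Sims, *Graded C\*-algebras, graded K-theory, and twisted P-graph C\*-algebras*, arXiv:1706.00563.
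* [KS] M. Khoshkam, G. Skandalis, *Toeplitz algebras associated with endomorphisms and Pimsner–Voiculescu exact sequences*, Pacific J. Math. 181 (1997).
* [Me] R. Meyer, *Equivariant Kasparov theory and generalized homomorphisms*, K-Theory 21 (2000).
* [MN] R. Meyer, R. Nest, *The Baum–Connes conjecture via localisation of categories*, Topology 45 (2006).
* [MS] P. Muhly, B. Solel, *Tensor algebras over C\*-correspondences: representations, dilations, and C\*-envelopes*, J. Funct. Anal. 158 (1998).
* [Oz] N. Ozawa, *An application of expanders to B(ℓ₂)⊗B(ℓ₂)*, J. Funct. Anal. 198 (2003).
* [Pi] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by Z*, Fields Inst. Commun. 12 (1997).
* [PSST] Q. Patterson, A. Sierakowski, A. Sims, J. Taylor, *Graded K-theory and K-homology of relative Cuntz–Pimsner algebras and graph C\*-algebras*, arXiv:2005.11921.
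* [Sk1] G. Skandalis, *Exact sequences for the Kasparov groups of graded algebras*, Canad. J. Math. 37 (1985).
* [Sk2] G. Skandalis, *Une notion de nucléarité en K-théorie (d'après J. Cuntz)*, K-Theory 1 (1988).
* [Sk3] G. Skandalis, *Le bifoncteur de Kasparov n'est pas exact*, C. R. Acad. Sci. Paris 313 (1991).
* [SZ] A. Skalski, J. Zacharias, *On approximation properties of Pimsner algebras and crossed products by Hilbert bimodules*, arXiv:math/0607628.
* [Th] K. Thomsen, *Asymptotic homomorphisms and equivariant KK-theory*, J. Funct. Anal. 163 (1999).
* [Wa] S. Wassermann, *C\*-algebras associated with groups with Kazhdan's property T*, Ann. of Math. 134 (1991).
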